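# Short proofs of Meng's theorems on morphisms to abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng proved two factorization theorems for surjective morphisms to abelian varieties, and an exact formula for the Kodaira dimension over a base of maximal Albanese dimension. We prove all three in full from classical theorems. We do not use Hodge modules, the Campana–Păun theorem, the existence of Chen–Jiang decompositions, or singular Hermitian metrics on direct images. Two elementary estimates take their place: a bound for a Hodge norm, and a rescaling argument of Liouville type.

## 1. Introduction

We work over $\mathbb C$. A *fibration* is a projective surjective morphism with connected fibres. For a torsion-free sheaf $E$, $\det E$ is the reflexive determinant. For a coherent sheaf $E$ on an abelian variety $A$, put
$$V^0(E)=\{\alpha\in\operatorname{Pic}^0(A): H^0(A,E\otimes\alpha)\ne0\}.$$

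The two main theorems of [M3] are the following.

**Theorem A** ([M3, Theorem 1.12]). *Let $f\colon X\to A$ be a surjective morphism from a projective klt pair $(X,\Delta)$ to an abelian variety. Let $m\ge1$ be rational, let $D\sim_{\mathbb Q}m(K_X+\Delta)$ be Cartier, and suppose $E=f_*\mathcal O_X(D)\neq0$.*

1. *There are a fibration $h\colon A\to C$ onto an abelian variety and an ample effective $\mathbb Q$-divisor $N$ on $C$ with $\det E\sim_{\mathbb Q}h^*N$.*
2. *Let $h$ be any such fibration. Suppose $E\cong\bigoplus_i\alpha_i\otimes p_i^*\mathcal F_i$, where the $p_i\colon A\to A_i$ are fibrations onto abelian varieties, the $\mathcal F_i$ are nonzero M-regular sheaves, and the $\alpha_i$ are torsion line bundles. Then $p_i=t_i\circ h$ for fibrations $t_i\colon C\to A_i$.*

**Theorem B** ([M3, Theorem 1.11]). *Let $f\colon X\to A$ be a surjective morphism from a smooth projective variety to an abelian variety. Suppose $f$ is smooth over $A\setminus(W\cup\Sigma)$, where $W$ is closed of codimension at least $2$ and $\Sigma$ is an effective divisor. Let $m\geq1$ be an integer with $E=f_*\omega_X^{m}\ne0$.*

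*Then a fibration $h\colon A\to C$ as in Theorem A(1) exists. Let $p\colon A\to B$ be any fibration onto an abelian variety such that $\Sigma$ is the pullback of an ample effective divisor. Then every such $h$ equals $t\circ p$ for a fibration $t\colon B\to C$.*

The generalization of the Iitaka conjecture proved in [M3] is the next statement. It combines Theorems 1.1, 1.4 and 1.10 of that paper.

**Theorem C.** *Let $f\colon X\to Y$ be a surjective morphism from a projective klt pair $(X,\Delta)$ to a smooth projective variety of maximal Albanese dimension, with general fibre $F$. Let $m>1$ be rational, let $D\sim_{\mathbb Q}m(K_X+\Delta)$ be Cartier with $f_*\mathcal O_X(D)\ne0$, and let $L$ be a divisor on $Y$ with $\kappa(Y,L)\ge0$. Put $E_l=f_*\mathcal O_X(lD)$ and $T_l=\det E_l$. Then for every integer $l\ge1$,*
$$\kappa(X,K_X+\Delta+f^*L)=\kappa(F,K_F+\Delta|_F)+\kappa(Y,T_l+K_Y+L).$$
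*If $Y$ is an abelian variety, the last term equals $\dim V^0(E_l\otimes\mathcal O_Y(L))$.*

### Previous proofs

The shortest proofs I know of are those in [M3]. They are deductions from several deep results.

* Theorem B is deduced from a theorem of Meng and Popa [MP, Theorem B]. That theorem uses the decomposition theorem of Lombardi, Popa and Schnell [LPS] and the hyperbolicity theorem of Popa and Schnell [PS3]. The latter rests on Hodge modules, Viehweg–Zuo sheaves and the Campana–Păun theorem.
* Theorems A and C are deduced, through [M2], from the global generation and Chen–Jiang decomposition theorems for klt pairs [M1]. This theory builds on [CJ, PPS, LPS] and on the Cao–Păun theorem [CP]. Villadsen [Vi] removed Hodge modules from the decomposition theorem for canonical bundles. Hacon, Popa and Schnell [HPS] simplified the proof of the Cao–Păun theorem, using the singular metrics of [PT], the sharp Ohsawa–Takegoshi theorem and a flatness criterion for those metrics.
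* For general $Y$, Theorem C also uses Kawamata's structure theorem for finite morphisms to abelian varieties [Ka] and additivity over bases of general type.

General subadditivity and additivity theorems have recently been announced [OA1, OA2]. We use none of the results listed so far.

### What is new

The statements are Meng's, except that [M3] assumes connected fibres in Theorem C when $Y$ is not abelian. The contribution is the proofs, which have three new points.

1. **A bounded Hodge norm (§3).** In the Viehweg–Zuo construction, the relevant cohomology classes are restrictions of smooth forms on the total space. Their Hodge norms are therefore bounded near the singular fibres. This removes the need to study degenerations of Hodge structures or to compactify the family.
2. **A Liouville argument (§5).** A unipotent direct image is shown to be trivial by extending sections over large balls in $\mathbb C^g$ and rescaling. Any constant in the Ohsawa–Takegoshi theorem suffices.
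3. **One argument for all bases (§6).** Theorem C follows by restricting to a single abelian subvariety. The Cao–Păun inequality is a consequence.

The proofs of Theorems A and B are complete at the end of §4.

Several ideas are borrowed. The comparison of Kodaira–Spencer maps through a cyclic cover is due to Viehweg and Zuo [VZ], and was used over abelian varieties in [PS2]. The fibre product trick is Viehweg's. Lemma 2 is known, and we reprove it by the arguments of Popa–Schnell [PS1], Chen–Hacon [CH] and Lai [La]. The Hölder argument in §5 is due to Berndtsson and Păun [BP]. The use of the Iitaka fibration in §6 follows [CH].

## 2. Conventions and classical inputs

We write line bundles additively when convenient. A divisor is *$\mathbb Q$-effective* if a positive multiple has a nonzero section. Multiplication by $k$ on an abelian variety is written $[k]$. We have $[k]^*L\equiv k^2L$, with linear equivalence if $L$ is symmetric.

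After a choice of origins, a fibration between abelian varieties is the quotient by an abelian subvariety. So if $p$ and $h$ are two such fibrations of $A$ and $h$ contracts a fibre of $p$, then $h=t\circ p$ for a fibration $t$. On an abelian variety, pseudo-effective line bundles are nef. A nef line bundle is numerically the pullback of an ample one under a fibration [BL, §3.3].

By generic flatness, direct images commute with restriction to a general fibre of a further morphism. So do determinants, since torsion-free sheaves on smooth varieties are locally free in codimension one.

We compute $\kappa(F,K_F+\Delta|_F)$ on a component of a very general fibre. As in [M3], this is also its value on a Zariski-general fibre, by [HMX, Theorem 4.2]. That remark plays no other role.

Besides textbook material, we use five theorems.

**(G) Griffiths' curvature formula** [Gr]. Let $f\colon X\to U$ be a smooth projective morphism of relative dimension $n$ between smooth quasi-projective varieties. Consider the sequences
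$$0\to f^*\Omega_U^1\otimes\Omega^{j-1}_{X/U}\to\Omega_X^j/(f^*\Omega^2_U\wedge\Omega_X^{j-2})\to\Omega^j_{X/U}\to0.\tag{1}$$
Their connecting maps, contracted with a vector field $v$ on $U$, give $\mathcal O_U$-linear maps
$$\theta_v\colon R^if_*\Omega^{n-i}_{X/U}\to R^{i+1}f_*\Omega_{X/U}^{n-i-1}.$$
Give $X$ the Kähler metric of a projective embedding. The maps $\theta_v$ preserve primitive classes, whose Hodge norm is the $L^2$ norm of the harmonic representative. The curvature of this norm satisfies
$$\langle\Theta(v,\bar v)\eta,\eta\rangle=\|\theta_v\eta\|^2-\|\theta_v^*\eta\|^2.$$
In particular, if a primitive holomorphic section $\eta$ is killed by every $\theta_v$, then $\log\|\eta\|$ is plurisubharmonic (psh).

**(K) Kollár vanishing** ([Ko, 10.15], applied on a log resolution). Let $u\colon X\to A$ be a morphism with $X$ smooth and projective. Let $\Theta$ be an effective $\mathbb Q$-divisor, with multiplier ideal $\mathcal J(\Theta)$. Let $M$ be a divisor such that $M-K_X-\Theta$ is $\mathbb Q$-linearly equivalent to the pullback of an ample $\mathbb Q$-divisor. Then $H^i(A,u_*(\mathcal O_X(M)\otimes\mathcal J(\Theta)))=0$ for $i>0$.

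**(H) Hacon's criterion** ([Ha, Theorem 1.2], with Mukai's equivalence [Mu]). For an ample line bundle $L$ on $\hat A=\operatorname{Pic}^0(A)$, let $\phi_L\colon\hat A\to A$ be the associated isogeny. Let $E$ be coherent on $A$, with $H^i(\hat A,\phi_L^*E\otimes L)=0$ for all $i>0$ and all sufficiently ample $L$. Then the Fourier–Mukai transform of the derived dual of $E$ is a shifted sheaf with support $-V^0(E)$. Consequently $E=0$ if $V^0(E)$ is empty. If $V^0(E)$ is finite, then $E$ is an iterated extension of line bundles $\alpha^{-1}$ with $\alpha\in V^0(E)$.

**(S) Green–Lazarsfeld and Simpson** [GL, Si]. Let $u\colon Z\to A$ be a morphism with $Z$ smooth and projective. Each set $\{\alpha\in\operatorname{Pic}^0(A):h^0(Z,\omega_Z\otimes u^*\alpha)\ge j\}$ is a finite union of torsion translates of abelian subvarieties.

**(OT) Ohsawa–Takegoshi** ([OT, Ma]; see [HPS, §14] for this form). Let $u\colon\mathcal X\to B_R$ be a projective surjective map from a complex manifold to the ball of radius $R$ in $\mathbb C^g$. Suppose $u$ is submersive along $F=u^{-1}(0)$. Let $e^{-\varphi}$ be a singular metric on a line bundle $L$, with $\varphi$ psh and not identically $-\infty$ on any component of $F$. Then every section $s$ of $(K_{\mathcal X}+L)|_F$ for which the right side below is finite has a holomorphic extension $\sigma$ with
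$$\int_{\mathcal X}|\sigma|^2e^{-\varphi}\le C_gR^{2g}\int_F|s/dz|^2e^{-\varphi}.$$
Here $dz=dz_1\wedge\dots\wedge dz_g$, and $C_g$ depends only on $g$.

Only Theorem C uses (OT).

## 3. Smooth families and Theorem B

**Proposition 1.** *Let $U$ be a Zariski-open subset of an abelian variety $A$ whose complement has codimension at least $2$. Let $f\colon X\to U$ be smooth and projective, and let $L$ be a line bundle on $A$. If $\omega_{X/U}^m\otimes f^*L^{-1}$ has a nonzero section for some $m\geq1$, then $L^{-1}$ is nef.*

*Proof.* After pulling back by $[m]$, we may assume $L=M^m$. We may also assume $X$ is connected, of relative dimension $n$. Put $N=\omega_{X/U}\otimes f^*M^{-1}$, so that $N^m$ has a nonzero section.

Take an $m$-th root of this section and resolve a component of the resulting cover. This gives a projective, generically finite, surjective morphism $\pi\colon Z\to X$, with $Z$ smooth, and a nonzero section $\tau$ of $\pi^*N$. The map $f_Z=f\circ\pi$ is smooth over a dense Zariski-open set $U^\circ\subseteq U$. Give $Z$ the Kähler metric of a projective embedding.

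*Step 1: a section killed by every $\theta_v$.* Put
$$\mathcal F^i=R^if_*(\Omega_{X/U}^{n-i}\otimes N^{-1})\ \text{ on }U,\qquad \mathcal H^i=R^if_{Z*}\Omega^{n-i}_{Z/U}\ \text{ on }U^\circ.$$
Since $f$ is smooth, the sequences (1) twisted by $N^{-1}$ define maps $\theta_v\colon\mathcal F^i\to\mathcal F^{i+1}$ on all of $U$. Pulling back forms and multiplying by $\tau$ is compatible with (1). It therefore gives maps $\rho\colon\mathcal F^i|_{U^\circ}\to\mathcal H^i$ that commute with the $\theta_v$.

We have $M|_U\subseteq f_*f^*M=\mathcal F^0$, and $\rho$ is nonzero on $M$. Choose a longest sequence $v_1,\dots,v_i$ of translation-invariant vector fields, possibly empty, such that
$$\xi=\theta_{v_i}\cdots\theta_{v_1}\colon M|_U\to\mathcal F^i$$
satisfies $\eta:=\rho\circ\xi\ne0$. Such a sequence has length at most $n$. By maximality, $\theta_v\eta=0$ for all $v$.

The image of $\eta$ is primitive, because all of $\mathcal H^0$ is. By (G), the function $\psi_e=\log\|\eta(e)\|$ is psh on $U^\circ$ for every local generator $e$ of $M$.

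*Step 2: $\psi_e$ is bounded above near every point of $U$.* Over a small neighbourhood $O$ of such a point, represent $\xi(e)$ by a Dolbeault form. Lift it, using a $C^\infty$ splitting of $\Omega_X^{n-i}\to\Omega^{n-i}_{X/U}$, to a smooth $N^{-1}$-valued $(n-i,i)$-form $\gamma$ on $f^{-1}(O)$.

Then $\tau\,\pi^*\gamma$ is a smooth form on all of $f_Z^{-1}(O)$. For $t\in O\cap U^\circ$, its restriction to $Z_t$ is $\bar\partial$-closed and represents $\eta(e)(t)$. Since $f_Z$ is proper, we may shrink $O$ so that $|\tau\,\pi^*\gamma|\le c$ pointwise.

Restriction to a submanifold does not increase pointwise norms. A harmonic form has the least $L^2$ norm in its Dolbeault class. Hence
$$\|\eta(e)(t)\|^2\le c^2\operatorname{vol}(Z_t).$$
The volume of $Z_t$ does not depend on $t\in U^\circ$, which proves the bound.

*Step 3: conclusion.* By Step 2, $\psi_e$ extends as a psh function across $U\setminus U^\circ$. It then extends across $A\setminus U$, as every psh function does in codimension at least two [GR]. For a holomorphic unit $a$ we have $\psi_{ae}=\psi_e+\log|a|$. So the $\psi_e$ are the weights of a semipositive singular metric on $M^{-1}$. Thus $M^{-1}$ is pseudo-effective, hence nef. ∎

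**Proof of Theorem B.** The existence of $h$ is a special case of Theorem A(1), which is proved independently in §4. We prove the factorization.

Enlarge $W$ so that $E$ is locally free on $V=A\setminus(W\cup\Sigma)$, say of rank $r$. The $r$-fold fibre product $X^r\to V$ of $f^{-1}(V)$ is smooth and projective. For a local frame $s_1,\dots,s_r$ of $E$, the formula
$$s_1\wedge\dots\wedge s_r\longmapsto\det\big(s_i(x_j)\big)_{i,j}$$
defines a nonzero map from the pullback of $\det E$ to $\omega^m_{X^r/V}$.

A general fibre $A_b$ of $p$ misses $\Sigma$ and meets $W$ in codimension at least $2$. The map above remains nonzero over $A_b\cap V$. By Proposition 1, $-h^*N|_{A_b}$ is nef. Since $N$ is ample, $h$ contracts $A_b$. Hence $h=t\circ p$ for a fibration $t$. ∎

## 4. Adjoint sheaves and Theorem A

An *adjoint sheaf of weight $m\geq 1$* on $A$ is a sheaf $u_*\mathcal O_X(D)$, where $(X,\Delta)$ is a projective klt pair, $u\colon X\to A$ is any morphism, and $D\sim_{\mathbb Q}m(K_X+\Delta)$ is Cartier. We allow $X$ to be disconnected.

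We may always take $X$ smooth. On a log resolution $\mu\colon X'\to X$, write $K_{X'}+\Delta'=\mu^*(K_X+\Delta)+R$, where $\Delta'$ and $R$ are effective without common components. Then $R$ is exceptional, and
$$D':=\mu^*D+\lceil mR\rceil\sim_{\mathbb Q}m\Big(K_{X'}+\Delta'+\tfrac1m(\lceil mR\rceil-mR)\Big).\tag{2}$$
The new pair is klt, and $\mu_*\mathcal O(lD')=\mathcal O(lD)$ for all $l\ge1$.

Adjoint sheaves of weight $m$ are preserved by pullback under isogenies. They are also preserved by restriction to the fibre of a quotient $p\colon A\to B$ over a general point of $p(u(X))$.

**Lemma 2.** *Let $E\ne0$ be an adjoint sheaf of weight $m$ on $A$, and let $g=\dim A$.*

*(a) If $H$ is very ample, then $E\otimes H^j$ is globally generated for $j\ge m(g+1)$.*

*(b) The set $V^0(E)$ is nonempty, and its torsion points are Zariski dense in it.*

*(c) If $V^0(E)$ is finite, then $E$ is an iterated extension of torsion line bundles $\alpha^{-1}$ with $\alpha\in V^0(E)$.*

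*Proof.* We may assume $X$ is smooth and connected. Put $\lambda=1-1/m$, and let $c\ge0$ be the least integer such that $E\otimes H^c$ is globally generated.

For general $\Gamma\in|D+cu^*H|$, the ideal $\mathcal J=\mathcal J(\Delta+\lambda\Gamma)$ contains the base ideal of this system, because $(X,\Delta)$ is klt and $\lambda<1$. Hence $u_*(\mathcal O(D)\otimes\mathcal J)=E$. Since $D\sim_{\mathbb Q}K_X+\Delta+\lambda\Gamma-\lambda cu^*H$, (K) gives
$$H^i(A,E\otimes L)=0\quad\text{for } i>0,\text{ whenever }L-\lambda cH\text{ is ample}.\tag{3}$$
By Castelnuovo–Mumford regularity, $E\otimes H^j$ is globally generated for $j>\lambda c+g$. Minimality of $c$ gives $c-1\le\lambda c+g$, that is, $c\le m(g+1)$. This proves (a).

The bound on $c$ is the same for all the sheaves $\phi_L^*E$ on $\hat A$. So (3), applied to these sheaves, verifies the hypothesis of (H). For (b) and (c), it remains to show that torsion points are dense.

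Let $\alpha\in V^0(E)$, and now take $\Gamma\in|D+u^*\alpha|$. Choose $\beta\in\operatorname{Pic}^0(A)$ with $\alpha\sim_{\mathbb Q}m\beta$. Then
$$D-K_X+u^*(\alpha-\beta)\sim_{\mathbb Q}\Delta+\lambda\Gamma.$$
Let $Z$ be a resolution of the associated cyclic cover. By [EV, §3], the sheaf
$$\mathcal G=u_*\big(\mathcal O(D)\otimes\mathcal J(\Delta+\lambda\Gamma)\big)\otimes\alpha\otimes\beta^{-1}$$
is a direct summand of the direct image of $\omega_Z$ on $A$. Since $\mathcal J(\Delta+\lambda\Gamma)\supseteq\mathcal O(-\Gamma)$, we have $\beta\in V^0(\mathcal G)$.

By (S), there is an abelian subvariety $P\subseteq\operatorname{Pic}^0(A)$ such that $\beta$ is torsion modulo $P$ and $h^0(\omega_Z\otimes\beta')\ge h^0(\omega_Z\otimes\beta)$ for all $\beta'\in\beta+P$. By upper semicontinuity, the $h^0$ of each direct summand is then constant for $\beta'\in\beta+P$ near $\beta$. Thus $\beta+P\subseteq V^0(\mathcal G)$, and so $\alpha+P\subseteq V^0(E)$. As $\alpha$ is also torsion modulo $P$, torsion points are dense in $\alpha+P$. ∎

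**Lemma 3.** *Let $E\ne0$ be a torsion-free adjoint sheaf. Then $\det E$ is nef. If $\det E\equiv0$, then $V^0(E)$ is finite and $\det E$ is torsion.*

*Proof.* Let $Q$ be a torsion-free quotient of $E$. By Lemma 2(a), $[k]^*Q\otimes H^j$ is globally generated for some $j$ independent of $k$. So $k^2\det Q+j\operatorname{rk}(Q)H$ is nef for all $k$. Hence $\det Q$ is nef.

Suppose $\det E\equiv0$. Choose a subsheaf $S=\bigoplus\alpha_i^{-1}\subseteq E$ of maximal rank with all $\alpha_i\in\operatorname{Pic}^0(A)$, and let $S'$ be its saturation. The degeneracy divisor of $S\to S'$ is effective and numerically equivalent to $-\det(E/S')$. It is therefore zero. So $S=S'$ in codimension one, and hence everywhere, because $S$ is locally free.

Thus $E/S$ is torsion-free. By maximality, every nonzero map $\alpha^{-1}\to E$ with $\alpha\in\operatorname{Pic}^0(A)$ lands in $S$. This forces $\alpha=\alpha_i$ for some $i$. So $V^0(E)$ is finite, and $\det E$ is torsion by Lemma 2(c). ∎

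**Proof of Theorem A.** (1) By Lemma 3, $\det E\equiv h^*N_0$ for a fibration $h\colon A\to C$ and an ample line bundle $N_0$. On a general fibre $A_c$, the sheaf $E|_{A_c}$ is torsion-free and adjoint, with numerically trivial determinant. By Lemma 3 this determinant is torsion.

So $\det E-h^*N_0\in\operatorname{Pic}^0(A)$ is torsion on $\ker h$, and a multiple of it lies in $h^*\operatorname{Pic}^0(C)$. Thus $\det E\sim_{\mathbb Q}h^*N$ with $N$ ample, and we may take $N$ effective.

(2) Let $h$ be any fibration as in (1). We claim that $V^0(E)$ has finite image in $\operatorname{Pic}^0(\ker h)$. Otherwise, choose a sequence of $\beta_j\in V^0(E)$ with distinct images, and a nonzero section of each $E\otimes\beta_j$. These sections remain nonzero on a very general $A_c$. Then $V^0(E|_{A_c})$ is infinite, contrary to Lemma 3.

So $V^0(E)$ lies in finitely many translates of $h^*\operatorname{Pic}^0(C)$. In particular,
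$$\dim V^0(E)\le\dim C=\kappa(A,\det E).\tag{4}$$

A nonzero M-regular sheaf $\mathcal F_i$ has $V^0(\mathcal F_i)=\operatorname{Pic}^0(A_i)$ [PP, Proposition 2.13]. So $V^0(E)$ contains a translate of $p_i^*\operatorname{Pic}^0(A_i)$. Hence $p_i^*\operatorname{Pic}^0(A_i)\subseteq h^*\operatorname{Pic}^0(C)$. Dually, $\ker h\subseteq\ker p_i$, which gives $t_i$. ∎

## 5. A Liouville argument

**Proposition 4.** *If $E$ is an adjoint sheaf with $V^0(E)$ finite, then $[k]^*E$ is a trivial bundle for all sufficiently divisible $k$.*

*Proof.* Pull back by an isogeny that kills the torsion line bundles of Lemma 2(c), and treat the components of $X$ separately. By Lemma 2(c) again, we may assume that $X$ is smooth and connected and that $E=u_*\mathcal O(D)\ne0$ is an iterated extension of copies of $\mathcal O_A$. In particular $u$ is surjective. We show that $E$ is trivial.

Take a general point of $A$ as origin. Then $F=u^{-1}(0)$ is smooth, $(F,\Delta|_F)$ is klt, and the fibre $E(0)$ equals $H^0(F,D|_F)$. Fix $s\in E(0)$ that does not vanish identically on any component of $F$. Such $s$ are dense in $E(0)$.

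Fix a smooth Hermitian metric on $E$. Pull back to the universal cover $\mathbb C^g$ of $A$, and let $X_R$ be the part of the pulled-back family lying over $B_R$.

*Step 1: for large $R$, $s$ extends to a holomorphic section $\sigma_R$ of $E$ on $B_R$ with*
$$\int_{B_{R/2}}|\sigma_R|^{2/m}\le CR^{2g},\tag{5}$$
*where $C$ is independent of $R$.*

Fix an isomorphism between suitable multiples of $D$ and $m(K_X+\Delta)$. A section $\sigma$ of $D$ then defines a measure $\mu_\sigma$. If $\Delta=\sum d_j\operatorname{div}(\delta_j)$ locally, its density is $|\sigma|^{2/m}\prod|\delta_j|^{-2d_j}$. This is locally integrable because the pair is klt.

Let $I$ be the infimum of $\mu_\sigma(X_R)$ over all extensions $\sigma$ of $s$ to $X_R$. It is finite, since $s$ extends over the Stein manifold $B_{R+1}$.

Given an extension $\sigma$, the formula $|\sigma'|^2e^{-\varphi}=|\sigma'/\sigma|^2\mu_\sigma$ defines a metric on $D-K_X$. Its weight
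$$\varphi=(1-\tfrac1m)\log|\sigma|^2+\sum d_j\log|\delta_j|^2$$
is psh. The integral $\int_F|s/dz|^2e^{-\varphi}$ is finite and depends only on $s$. So (OT) gives an extension $\sigma'$ with $\int|\sigma'/\sigma|^2\mu_\sigma\le C_sR^{2g}$. By Hölder's inequality,
$$I\le\int_{X_R}|\sigma'/\sigma|^{2/m}\mu_\sigma\le(C_sR^{2g})^{1/m}\,\mu_\sigma(X_R)^{1-1/m}.$$
Taking the infimum over $\sigma$ gives $I\le C_sR^{2g}$. Choose $\sigma_R$ with $\mu_{\sigma_R}(X_R)\le2C_sR^{2g}$.

For small balls $O'\Subset O$ in $A$, there is a constant $c$ such that all $\sigma\in H^0(O,E)$ satisfy
$$\sup_{O'}|\sigma|^{2/m}\le c\,\mu_\sigma(u^{-1}(O)).$$
Indeed, since $\Delta\ge0$, the sub-mean value inequality bounds $\sigma$ on compact subsets of $u^{-1}(O)$ in terms of this mass. The bijection $H^0(O,E)\to H^0(u^{-1}(O),D)$ is a homeomorphism of Fréchet spaces by the open mapping theorem, which transfers the bound to $O'$.

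Cover $A$ by finitely many such $O'$. Summing over their lifts that meet $B_{R/2}$ gives (5).

*Step 2: rescaling.* Filter $E^\vee$ by subbundles $0=U_0\subset U_1\subset\cdots$ with quotients $\mathcal O_A$. Suppose by induction that $U_j$ is trivial. Every class in $H^1(A,U_j)$ is then represented by a constant form. So the section $1$ of $U_{j+1}/U_j$ lifts to a $C^\infty$ section $w$ of $U_{j+1}$ with
$$\bar\partial w=\sum_i w_i\,d\bar z_i,\qquad w_i\in H^0(A,U_j).$$

For $|\zeta|<1/2$, put
$$a_{i,R}(\zeta)=\langle w_i,\sigma_R\rangle(R\zeta),\qquad G_R(\zeta)=R^{-1}\langle w,\sigma_R\rangle(R\zeta).$$
The $a_{i,R}$ are holomorphic, and $\partial G_R/\partial\bar\zeta_i=a_{i,R}$. So $b_R=G_R-\sum\bar\zeta_ia_{i,R}$ is holomorphic too.

The sections $w$ and $w_i$ are bounded because $A$ is compact. By (5), the $a_{i,R}$ and $b_R$ are bounded in $L^{2/m}$, while $G_R\to0$ in $L^{2/m}$ as $R\to\infty$. By Montel's theorem, a subsequence of $(a_{i,R},b_R)$ converges locally uniformly to holomorphic functions satisfying
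$$b+\sum\bar\zeta_ia_i=0.$$
Applying $\bar\partial$ gives $a_i=0$ for all $i$.

But $a_{i,R}(0)=\langle w_i(0),s\rangle$ for every $R$. Hence $w_i(0)$ annihilates a dense subset of $E(0)$, so $w_i(0)=0$. As $U_j$ is trivial, $w_i=0$. Thus $w$ is holomorphic and $U_{j+1}$ is trivial. ∎

## 6. Proof of Theorem C

By (2) we may assume $X$ is smooth, and we may blow it up further. This changes neither the sheaves $E_l$ nor the Iitaka dimensions in the statement. Write $\kappa_F=\kappa(F,D|_F)$.

Let $a\colon Y\to A$ be the Albanese morphism. Put $u=a\circ f$ and $\mathcal E_l=u_*\mathcal O(lD)\ne0$. By Lemma 2(b), $D$ is $\mathbb Q$-effective. Also $K_Y$ is effective, since $a$ is generically finite onto its image.

### Step 1. The abelian subvariety

We may assume that the Iitaka fibration $X\to S$ of $D$ is a morphism with $S$ smooth. Its very general fibre $G$ has $\kappa(G,D|_G)=0$. Let $A_0$ be the image of the homomorphism $\operatorname{Alb}(G)\to A$. It is determined by the map on first homology, so it does not depend on $G$.

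Put $B=A/A_0$, let $q\colon X\to B$ be the induced map, and let $d=\dim q(X)$. Fix a symmetric very ample divisor $H$ on $B$, and also write $H$ for its pullbacks to $X$ and $Y$. Since $q$ contracts $G$, it factors through $S$. Hence
$$D\sim_{\mathbb Q}\varepsilon H+\Gamma\quad\text{for some rational }\varepsilon>0\text{ and }\Gamma\ge0.\tag{6}$$

Translate $a$ so that $0$ is a very general point of $q(X)$. The fibres over $0$ form a sequence $X_0\to Y_0\to A_0$, with $X_0$ and $Y_0$ smooth but possibly disconnected. Each component of $X_0$ contains very general points of $X$.

*Claim: $V^0(\mathcal E_l|_{A_0})$ is finite for every $l$.*

Suppose not. By Lemma 2(b), there are infinitely many torsion $\alpha\in\operatorname{Pic}^0(A_0)$ for which $lD+u^*\alpha$ has a nonzero section on one fixed component of $X_0$. These countably many sections remain nonzero on a very general $G$ in that component.

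Their divisors on $G$ are all $\mathbb Q$-linearly equivalent to $lD|_G$. Since $\kappa(G,D|_G)=0$, they are all equal. So all these $\alpha$ have the same pullback to $G$. This is impossible, because $\operatorname{Pic}^0(A_0)\to\operatorname{Pic}^0(G)$ has finite kernel. The claim follows.

By Lemma 2(c), $\mathcal E_l|_{A_0}$ is an iterated extension of torsion line bundles. Every component of $X_0$ contributes a nonzero direct summand to this vector bundle, and so maps onto $A_0$. For very general $z\in A_0$,
$$h^0(X_0,lD)\le\operatorname{rk}(\mathcal E_l|_{A_0})=h^0(u^{-1}(z),lD)\quad\text{for all }l.$$
The fibre $u^{-1}(z)$ is a finite union of very general fibres of $f$. The easy addition inequality for $q$ now gives
$$\kappa(X,D)\le\kappa_F+d.\tag{7}$$

### Step 2. Extending sections

Fix $l$ and an integer $c\ge lm(\dim B+1)+1$. Take $k$ large and divisible, and put $\delta=c/(\varepsilon k^2)$ and $m'=(l-\delta)m$. By (6),
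$$lD-\tfrac c{k^2}H\sim_{\mathbb Q}m'\big(K_X+\Delta+\tfrac{\delta}{m'}\Gamma\big).$$
For large $k$ this pair is klt and $1\le m'\le lm$. This is where $m>1$ is used.

Pull $X\to Y\to A$ back by $[k]$, and mark the new objects with primes. The variety $Y'$ is connected because $a$ is the Albanese map. There are only countably many $k$, so $0$ is still a very general point of the image of the new map $q'\colon X'\to B$. Let $H'$ denote the pullback of $H$ under the new maps to $B$. Then $k^2H'$ is linearly equivalent to the pullback of the old $H$.

By the displayed relation, $q'_*\mathcal O(lD'-cH')$ is adjoint of weight $m'$. By Lemma 2(a), $q'_*\mathcal O(lD'-H')$ is globally generated. By Proposition 4, we may assume that $\mathcal E'_l|_{A_0}$ and $\mathcal E'_{2l}|_{A_0}$ are trivial. So for very general $z\in A_0$, both restriction maps
$$H^0(X',lD'-H')\to H^0(X'_0,lD')\to H^0(u'^{-1}(z),lD')\tag{8}$$
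are surjective.

Finite covers do not affect Iitaka dimension or $\mathbb Q$-effectivity, so (8) has two consequences.

First, $E'_l(-H')$ is generically generated by global sections. Taking determinants,
$$T_l-\varepsilon_lH\ \text{ is $\mathbb Q$-effective for some rational }\varepsilon_l>0.\tag{9}$$

Second, take $l$ such that the map given by $|lD|_F|$ has image of dimension $\kappa_F$. Consider the products of sections of $lD'-H'$ with sections of $H'$. They define a rational map through which $q'$ factors, and which has rank at least $\kappa_F$ along the fibres of $q'$. So $\kappa(X,D)\ge\kappa_F+d$. With (7),
$$\kappa(X,D)=\kappa_F+d.\tag{10}$$

### Step 3. The determinant

Let $l$ be arbitrary again, with $k$ as in Step 2. Let $X^\circ$ be a component of $X'_0$, and let $X_z^\circ$ be its fibre over a very general $z\in A_0$. By triviality, restriction $H^0(X^\circ,jD')\to H^0(X^\circ_z,jD')$ is bijective for $j=l$ and $j=2l$.

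It follows that $X^\circ_z$ is connected. Otherwise, take nonzero sections of $lD'$ supported on two different components of $X_z^\circ$. Their extensions to the irreducible variety $X^\circ$ have a nonzero product, and this product vanishes on $X^\circ_z$. That contradicts injectivity for $j=2l$.

Hence each component $Y^\circ$ of $Y'_0$ maps birationally onto $A_0$. The direct image of $E'_l|_{Y^\circ}$ on $A_0$ is a summand of a trivial bundle, so it is trivial. Thus $T'_l|_{Y^\circ}$ is linearly equivalent to an exceptional divisor. Also, $K_{Y^\circ}$ is an effective exceptional divisor containing every exceptional prime divisor.

We draw two conclusions. Since $\kappa(Y^\circ)=0$ and $K_Y$ is effective, easy addition gives
$$\kappa(Y,K_Y+H)=d.$$
Next, $nK_{Y'}-T'_l$ is effective on $Y_0'$ for large $n$. As $0$ is very general, the direct image of this divisor on $B$ is nonzero. It acquires a section after twisting by a multiple of $H$. So $n(K_Y+H)-T_l$ is $\mathbb Q$-effective for large $n$.

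Together with (9), this shows that for every $\mathbb Q$-effective $L$ and every $l$,
$$\kappa(Y,T_l+K_Y+L)=\kappa(Y,H+K_Y+L).\tag{11}$$
For $L=0$ the right side is $d$. With (10), this proves the formula of Theorem C when $L=0$.

### Step 4. Adding $L$

Write $L\sim_{\mathbb Q}L_0\ge0$. For large $l$, the pair $(X,\Delta+\frac1{lm}f^*L_0)$ is klt. Apply the case just proved to this pair and the Cartier divisor $lD+f^*L$:
$$\kappa(X,lD+f^*L)=\kappa_F+\kappa\big(Y,T_l+K_Y+\operatorname{rk}(E_l)L\big).$$
The divisors $D$, $L$ and $T_l+K_Y$ are $\mathbb Q$-effective, so changing their positive coefficients does not change these Iitaka dimensions. This gives the formula for large $l$. By (11), it then holds for every $l$.

### Step 5. The locus $V^0$

Let $Y=A$, so that $d=\dim B$, and suppose first that $L=0$. By (8), $([k]^*E_l)(-H')$ has a nonzero section. Since $H+\beta$ is effective for every $\beta\in\operatorname{Pic}^0(B)$, the set $V^0([k]^*E_l)=[k]^*V^0(E_l)$ contains the pullback of $\operatorname{Pic}^0(B)$. Thus
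$$\dim V^0(E_l)\ge d=\kappa(A,T_l).$$
The reverse inequality is (4).

In general $L$ is semiample, so $lD+f^*L\sim_{\mathbb Q}lm(K_X+\Delta_1)$ for some klt pair $(X,\Delta_1)$. The case $L=0$, applied to this divisor, gives
$$\dim V^0(E_l\otimes\mathcal O(L))=\kappa(A,T_l+\operatorname{rk}(E_l)L)=\kappa(A,T_l+L).$$
This completes the proof. ∎

## References

[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[BP] B. Berndtsson, M. Păun, Bergman kernels and subadjunction, arXiv:1002.4145.

[CH] J. A. Chen, C. D. Hacon, On the irregularity of the image of the Iitaka fibration, *Comm. Algebra* 32 (2004).

[CJ] J. A. Chen, Z. Jiang, Positivity in varieties of maximal Albanese dimension, *J. reine angew. Math.* 736 (2018).

[CP] J. Cao, M. Păun, Kodaira dimension of algebraic fiber spaces over abelian varieties, *Invent. Math.* 207 (2017).

[EV] H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, Birkhäuser, 1992.

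[GL] M. Green, R. Lazarsfeld, Higher obstructions to deforming cohomology groups of line bundles, *J. Amer. Math. Soc.* 4 (1991).

[GR] H. Grauert, R. Remmert, Plurisubharmonische Funktionen in komplexen Räumen, *Math. Z.* 65 (1956).

[Gr] P. Griffiths, Periods of integrals on algebraic manifolds III, *Publ. Math. IHÉS* 38 (1970).

[Ha] C. D. Hacon, A derived category approach to generic vanishing, *J. reine angew. Math.* 575 (2004).

[HMX] C. D. Hacon, J. McKernan, C. Xu, Boundedness of moduli of varieties of general type, *J. Eur. Math. Soc.* 20 (2018).

[HPS] C. D. Hacon, M. Popa, C. Schnell, Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and Păun, *Contemp. Math.* 712 (2018).

[Ka] Y. Kawamata, Characterization of abelian varieties, *Compositio Math.* 43 (1981).

[Ko] J. Kollár, *Shafarevich Maps and Automorphic Forms*, Princeton University Press, 1995.

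[La] C.-J. Lai, Varieties fibered by good minimal models, *Math. Ann.* 350 (2011).

[LPS] L. Lombardi, M. Popa, C. Schnell, Pushforwards of pluricanonical bundles under morphisms to abelian varieties, *J. Eur. Math. Soc.* 22 (2020).

[M1] F. Meng, Pushforwards of klt pairs under morphisms to abelian varieties, *Math. Ann.* 380 (2021).

[M2] F. Meng, Estimates on the Kodaira dimension for fibrations over abelian varieties, arXiv:2207.08359.

[M3] F. Meng, On surjective morphisms to abelian varieties and a generalization of the Iitaka conjecture, arXiv preprint, June 2023.

[Ma] L. Manivel, Un théorème de prolongement $L^2$ de sections holomorphes d'un fibré hermitien, *Math. Z.* 212 (1993).

[MP] F. Meng, M. Popa, Kodaira dimension of fibrations over abelian varieties, arXiv:2111.14165.

[Mu] S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, *Nagoya Math. J.* 81 (1981).

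[OA1] OpenAI, Projective Hodge lines and ordinary Iitaka subadditivity, preprint, 2026, github.com/openai/math.

[OA2] OpenAI, The reverse logarithmic Kodaira inequality and additivity, preprint, 2026, github.com/openai/math.

[OT] T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic functions, *Math. Z.* 195 (1987).

[PP] G. Pareschi, M. Popa, Regularity on abelian varieties I, *J. Amer. Math. Soc.* 16 (2003).

[PPS] G. Pareschi, M. Popa, C. Schnell, Hodge modules on complex tori and generic vanishing for compact Kähler manifolds, *Geom. Topol.* 21 (2017).

[PS1] M. Popa, C. Schnell, On direct images of pluricanonical bundles, *Algebra Number Theory* 8 (2014).

[PS2] M. Popa, C. Schnell, Kodaira dimension and zeros of holomorphic one-forms, *Ann. of Math.* 179 (2014).

[PS3] M. Popa, C. Schnell, Viehweg's hyperbolicity conjecture for families with maximal variation, *Invent. Math.* 208 (2017).

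[PT] M. Păun, S. Takayama, Positivity of twisted relative pluricanonical bundles and their direct images, *J. Algebraic Geom.* 27 (2018).

[Si] C. Simpson, Subspaces of moduli spaces of rank one local systems, *Ann. Sci. École Norm. Sup.* 26 (1993).

[Vi] M. B. Villadsen, Chen–Jiang decompositions for projective varieties, without Hodge modules, arXiv:2010.10655.

[VZ] E. Viehweg, K. Zuo, On the isotriviality of families of projective manifolds over curves, *J. Algebraic Geom.* 10 (2001).
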